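\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Bi-Cohen-Macaulay graphs and subtrees of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Herzog and Rahimi that the inseparable bi-Cohen-Macaulay graphs correspond bijectively to trees, and that every bi-Cohen-Macaulay graph has one of them as an inseparable model. A counting argument represents the vertices of the graph by subtrees of a tree, and a separation step replaces one subtree by two. No free resolutions are used.
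\end{abstract}

\maketitle

\section*{Introduction}

Following Fl{\o}ystad and Vatne \cite{FV}, one calls a squarefree monomial ideal {\em bi-Cohen-Macaulay} (bi-CM) if it is Cohen-Macaulay and so is its Alexander dual. A graph is bi-CM if its edge ideal is. Herzog and Rahimi \cite[Theorem 4.4]{HR} classified these graphs up to separation, an operation which splits a vertex in two without changing the Betti numbers of the edge ideal. To each tree $T$ they attached a {\em generic} graph $G_T$. They showed that $T\mapsto G_T$ is a bijection from trees to inseparable bi-CM graphs, up to isomorphism, and that any bi-CM graph can be separated into some $G_T$. The purpose of this note is to give a simpler proof of their theorem.

The proof in \cite{HR} takes place mostly on the side of the Alexander dual. It uses the Eagon-Reiner theorem \cite{ER}, the Hilbert-Burch theorem, relation trees \cite{BH1}, Naeem's computation of the generic ideals and their duals \cite{N}, the compatibility of separation with Alexander duality \cite{FGH}, and the inseparability criterion of \cite{ABHL}.

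The closest later work is that of Fl{\o}ystad and Orlich \cite{FO}. They show that the separated models of stacked simplicial complexes are the edge ideals of the graphs $G_T$. These ideals had been identified in \cite{L} and \cite{AFL} as the polarizations of the square of the maximal ideal. This gives a second route to the classification, on which one needs the theorems of Eagon-Reiner and Fr\"oberg \cite{Fr} to pass from bi-CM graphs to stacked complexes, see \cite[Section 3]{FV}.

Our proof uses none of these results. From commutative algebra it takes only the three textbook facts about Cohen-Macaulay rings and depth listed in Section~\ref{prelim}. There we also bound the number of maximal independent sets of a bi-CM graph by the dimension of a space of binary forms.

In Section~\ref{generic} we show that the bi-CM graphs are the disjointness graphs of those families of proper subtrees of a tree $T$ in which each oriented edge of $T$ leads out of exactly one member. The graph $G_T$ belongs to the family of all {\em half-trees}, the pieces into which $T$ falls when one edge is removed. Describing a graph by subtrees is a classical device for chordal graphs \cite{Ga}, and our families are essentially the smooth tree decompositions \cite{Bo} of the complementary graph.

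Their advantage here is that a separation step can be carried out inside the fixed tree $T$. In Section~\ref{main} we observe that a subtree which is not a half-tree is the intersection of two subtrees covering $T$, and that replacing it by these two is a separation. Repeating this until only half-trees remain leads to the classification, Theorem~\ref{maintheorem}.

\section{Preliminaries and a bound for bi-CM graphs}
\label{prelim}

In this section we fix the notation and collect the algebra that will be needed.

Graphs are finite, simple and nonempty, and have no isolated vertices. In particular, a tree has at least one edge. Let $K$ be any field. We regard the $n$ vertices of a graph $G$ as the variables of a polynomial ring $S$ over $K$. The {\em edge ideal} $I_G\subset S$ is generated by the products $xy$ of adjacent vertices. A set of vertices is {\em independent} if it contains no edge. Let $F_1,\ldots,F_m$ be the maximal independent sets of $G$, and put
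\[
P_i=(x : x\notin F_i), \qquad u_i=\prod_{x\notin F_i}x.
\]
Then $I_G=P_1\cap\dots\cap P_m$, and the {\em Alexander dual} $J_G$ of $I_G$ is minimally generated by $u_1,\ldots,u_m$. Since $J_G$ is the intersection of the ideals $(x,y)$ over the edges $\{x,y\}$ of $G$, we have $\dim S/J_G=n-2$. The graph $G$ is {\em bi-CM} if both $S/I_G$ and $S/J_G$ are Cohen-Macaulay.

The {\em exchange graph} of $G$ has the vertex set $\{1,\ldots,m\}$, with $i$ and $j$ adjacent if $|F_i\setminus F_j|=|F_j\setminus F_i|=1$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] A Cohen-Macaulay simplicial complex is pure and connected in codimension one \cite[Lemmas 8.1.5 and 9.1.12]{HH}. That is, if $S/I_G$ is Cohen-Macaulay, then the $F_i$ all have the same cardinality and the exchange graph is connected.
\item[(F2)] A standard graded Cohen-Macaulay $K$-algebra of dimension $r$ remains so after extension of $K$, and if $K$ is infinite it has a regular sequence of $r$ linear forms \cite[Theorem 2.1.10 and Proposition 1.5.12]{BH}.
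\item[(F3)] If $0\to A\to B\to C\to 0$ is an exact sequence of finitely generated graded $S$-modules, then $\depth B\geq\min\{\depth A,\depth C\}$ and $\depth C\geq\min\{\depth A-1,\depth B\}$ \cite[Proposition 1.2.9]{BH}.
\end{enumerate}

The following well-known observation will be applied twice.

\begin{Lemma}
\label{generators}
Let $L$ be a graded ideal in a polynomial ring $R$, and let $\ell$ be a linear form which is a non-zerodivisor on $R/L$. Then a minimal homogeneous system of generators of $L$ maps to a minimal system of generators of the image of $L$ in $R/(\ell)$.
\end{Lemma}

\begin{proof}
We have $L\cap(\ell)=\ell L$, so the image is isomorphic to $L/\ell L$. Now apply Nakayama's lemma.
\end{proof}

\begin{Corollary}
\label{bound}
Let $G$ be a bi-CM graph with $n$ vertices and $m$ maximal independent sets, each of cardinality $c$. Then $m\leq n-c+1$.
\end{Corollary}

\begin{proof}
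By (F2) we may assume that there is a regular sequence of $n-2$ linear forms on $S/J_G$. By Lemma~\ref{generators}, reduction modulo this sequence turns $u_1,\ldots,u_m$ into linearly independent forms of degree $n-c$ in two variables. The space of such forms has dimension $n-c+1$.
\end{proof}

In fact equality holds \cite[Corollary 1.2]{HR}, but the inequality is all we need.

\section{Subtree representations and generic bi-CM graphs}
\label{generic}

In this section we show that a graph is bi-CM precisely when it can be represented on a tree in the sense defined below.

Let $T$ be a tree. We call its vertices {\em nodes} and identify $T$ with its set of nodes. A {\em subtree} is a nonempty connected set of nodes, and an {\em arc} is an ordered pair $(i,j)$ of adjacent nodes. The arc $(i,j)$ is an {\em exit} of a subtree $U$ if $i\in U$ and $j\notin U$. Removing the edge $\{i,j\}$ cuts $T$ into two {\em half-trees}, $H_{ij}$ containing $i$ and $H_{ji}$ containing $j$. A subtree $U$ with exit $(i,j)$ lies in $H_{ij}$, and the components of $T\setminus U$ are the half-trees $H_{ji}$, one for each exit $(i,j)$ of $U$. Thus every proper subtree has an exit, and the half-trees are the subtrees with exactly one exit.

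A {\em representation} of a graph $G$ on $T$ is a family $(T_x)$ of proper subtrees of $T$, indexed by the vertices of $G$, such that
\begin{enumerate}
\item[(R1)] $x$ and $y$ are adjacent if and only if $T_x\cap T_y=\emptyset$;
\item[(R2)] each arc of $T$ is an exit of $T_x$ for exactly one $x$.
\end{enumerate}
Any family of proper subtrees satisfying (R2) represents a graph, defined by (R1). This graph has no isolated vertex, because a member with exit $(i,j)$ is disjoint from the member with exit $(j,i)$.

The {\em generic graph} $G_T$ is the graph represented by the family of all half-trees of $T$. We write $x_{ij}$ for the vertex belonging to $H_{ij}$. Remark~\ref{same} below checks that this is the graph $G_T$ of \cite{HR}.

\begin{Proposition}
\label{represent}
Let $G$ be a bi-CM graph. Then the exchange graph of $G$ has a spanning tree, and for any such tree $T$ the sets $T_x=\{i : x\in F_i\}$ form a representation of $G$ on $T$.
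\end{Proposition}

\begin{proof}
By (F1), a spanning tree $T$ exists and the $F_i$ have a common cardinality $c$. The set $T_x$ induces a forest in $T$. Its number of components $\gamma_x$ is its number of nodes minus its number of edges. A node $i$ lies in $|F_i|=c$ of these forests, and an edge $\{i,j\}$ of $T$ lies in $|F_i\cap F_j|=c-1$ of them. Hence, by Corollary~\ref{bound},
\[
\sum_x\gamma_x=mc-(m-1)(c-1)=m+c-1\leq n.
\]
Each of the $n$ summands is positive, since every vertex lies in some $F_i$. So each equals $1$, that is, $T_x$ is a subtree.

Two vertices are adjacent if and only if no $F_i$ contains both. This is (R1), and it also shows that $T_x\neq T$, as $x$ is not isolated. Finally, an arc $(i,j)$ is an exit of $T_x$ if and only if $x\in F_i\setminus F_j$, which gives (R2).
\end{proof}

Weighted counts over a spanning tree are a known test for $2$-regularity of Stanley-Reisner ideals, see \cite{JKKK} and the references there. For the converse of Proposition~\ref{represent} we run the usual arguments for shellings and for linear quotients side by side. For $G_T$, stronger shellability properties are proved in \cite{GSW}.

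\begin{Proposition}
\label{bicm}
Let $(T_x)$ be a representation of $G$ on $T$. Then the sets $F_i=\{x : i\in T_x\}$, $i\in T$, are pairwise distinct and are the maximal independent sets of $G$. Moreover, $G$ is bi-CM.
\end{Proposition}

\begin{proof}
Choose a root of $T$ and number the nodes $1,\ldots,m$ by nondecreasing distance from it. For $k>1$ let $p(k)<k$ be the parent of $k$, and let $z_k$ be the vertex of $G$ whose subtree has the exit $(k,p(k))$. This subtree lies in $H_{k,p(k)}$, which consists of $k$ and its descendants. Together with (R2) this gives
\begin{equation}
\label{key}
z_k\in F_k\setminus F_i \quad\text{for all } i<k, \qquad\text{and}\qquad F_k\setminus F_{p(k)}=\{z_k\}.
\end{equation}
In particular the $F_i$ are distinct. They are independent by (R1). By (R2) we have $|F_i|=|F_j|$ for adjacent nodes, so they have a common cardinality $c$.

Every independent set lies in some $F_i$, because pairwise intersecting subtrees have a common node. To see this Helly property, call the smallest node of a subtree its top, and let $k$ be the largest of the tops. Each of the subtrees meets the one with top $k$, so it contains $k$ or a descendant of $k$. It also contains a node $\leq k$, and being connected it contains $k$. This proves the first assertion.

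Now put $I_k=P_1\cap\dots\cap P_k$ and $J_k=(u_1,\ldots,u_k)$, and let $k>1$. By (\ref{key}) we have $z_k\in I_{k-1}\subset P_{p(k)}\subset P_k+(z_k)$ and $z_k\notin P_k$. Also by (\ref{key}), the monomial $u_i/\gcd(u_i,u_k)=\prod_{x\in F_k\setminus F_i}x$ is divisible by $z_k$ for all $i<k$, and equals $z_k$ for $i=p(k)$. Therefore, up to shifts of degree,
\begin{align*}
I_{k-1}/I_k&\cong (I_{k-1}+P_k)/P_k=z_k(S/P_k)\cong S/P_k,\\
J_k/J_{k-1}&\cong S/(J_{k-1}:u_k)=S/(z_k).
\end{align*}
So $S/I_G$ has a filtration with factors $S/P_1,\ldots,S/P_m$, all of depth $c$, and $J_G$ has a filtration with factors $S,S/(z_2),\ldots,S/(z_m)$, all of depth at least $n-1$. By (F3),
\[
\depth S/I_G\geq c=\dim S/I_G, \qquad \depth S/J_G\geq n-2=\dim S/J_G.
\]
Hence $G$ is bi-CM.
\end{proof}

\begin{Remark}
\label{same}
In \cite{HR} the graph $G_T$ is defined by requiring that the Alexander dual of its edge ideal be generated by the maximal minors of a matrix $A_T$. This matrix has one row for each edge $\{i,j\}$ of $T$, $i<j$, with $x_{ij}$ in column $i$, with $-x_{ji}$ in column $j$, and with zeros elsewhere. Delete column $k$. A nonzero term of the resulting determinant matches the edges of $T$ bijectively with the nodes other than $k$, each edge with one of its ends. Working outwards from $k$, one sees that each edge must take the end farther from $k$. So the minor is $\pm\prod_{k\notin H_{ij}}x_{ij}=\pm u_k$, and the two definitions agree.
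\end{Remark}

\section{Inseparable models}
\label{main}

We first recall the notion of separation, which is due to Fl{\o}ystad, Greve and Herzog \cite{FGH}. Let $I\subset S$ be a squarefree monomial ideal, $x$ a variable of $S$, and $y$ a new variable. A monomial ideal $L\subset S[y]$ is a {\em separation} of $I$ at $x$ if
\begin{enumerate}
\item[(i)] the substitution $y\mapsto x$ maps $L$ onto $I$;
\item[(ii)] each of $x$ and $y$ divides a minimal generator of $L$;
\item[(iii)] $y-x$ is a non-zerodivisor on $S[y]/L$.
\end{enumerate}
A graph $G$ is {\em inseparable} if $I_G$ has no separation. An {\em inseparable model} of $G$ is an inseparable graph whose edge ideal is reached from $I_G$ by finitely many separations, possibly none.

The first of our two lemmas is a special case of \cite[Theorem 3.1]{ABHL}, and it has a short direct proof.

\begin{Lemma}
\label{triangle}
If every vertex of $G$ lies on an edge which belongs to no triangle, then $G$ is inseparable.
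\end{Lemma}

\begin{proof}
Suppose that $L$ is a separation of $I_G$ at $x$, and let $\{x,a\}$ be an edge in no triangle. By Lemma~\ref{generators}, the substitution $y\mapsto x$ maps the minimal monomial generators of $L$ bijectively onto those of $I_G$. So $xa$ or $ya$ lies in $L$, and by symmetry we may assume that $xa\in L$. By (ii), $L$ also has a generator $yb$, where $b$ is a neighbor of $x$ in $G$. Then $(y-x)ab\in L$. Hence $ab\in L$ by (iii), and $ab\in I_G$ by (i). Thus $x,a,b$ form a triangle, a contradiction.
\end{proof}

The second lemma is the separation step. Criteria for separating a vertex of an arbitrary graph can be found in \cite{ABHL} and \cite[Section 2]{FO}. What matters for us is that the new graph is represented on the same tree.

\begin{Lemma}
\label{split}
Suppose that $G$ has a representation on $T$ in which some $T_x$ is not a half-tree. Then $I_G$ has a separation $I_{G'}$ at $x$ such that $G'$ has a representation on $T$.
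\end{Lemma}

\begin{proof}
Let $B_1,\ldots,B_r$ be the components of $T\setminus T_x$, so that $r\geq 2$. Keep the other members of the family, and replace $T_x$ by the two proper subtrees
\[
T'_x=T_x\cup B_1, \qquad T'_y=T_x\cup B_2\cup\dots\cup B_r.
\]
The exit of $T_x$ into $B_1$ is the only exit of $T'_y$, and the remaining exits of $T_x$ are the exits of $T'_x$. So the new family satisfies (R2) and represents a graph $G'$.

The vertices $x$ and $y$ are not adjacent in $G'$. A subtree is disjoint from $T_x$ if and only if it lies in one of the $B_k$, that is, if and only if it is disjoint from $T'_x$ or from $T'_y$. This proves (i). Condition (ii) holds because $G'$ has no isolated vertex. Since $T'_x\cup T'_y=T$, Proposition~\ref{bicm} shows that every maximal independent set of $G'$ contains $x$ or $y$. Hence no associated prime of $I_{G'}$ contains $y-x$, which is (iii).
\end{proof}

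We can now prove the classification.

\begin{Theorem}[Herzog-Rahimi]
\label{maintheorem}
{\em (a)} For every tree $T$, the graph $G_T$ is bi-CM and inseparable.

{\em (b)} Every inseparable bi-CM graph is isomorphic to $G_T$ for a tree $T$, and $T$ is unique up to isomorphism.

{\em (c)} Every bi-CM graph $G$ has an inseparable model of the form $G_T$. One may take for $T$ any spanning tree of the exchange graph of $G$.
\end{Theorem}

\begin{proof}
(a) By Proposition~\ref{bicm}, $G_T$ is bi-CM. No half-tree is disjoint from both $H_{ij}$ and $H_{ji}$, so the edge $\{x_{ij},x_{ji}\}$ belongs to no triangle. By Lemma~\ref{triangle}, $G_T$ is inseparable.

(c) Represent $G$ on $T$ by Proposition~\ref{represent}, and apply Lemma~\ref{split} as long as possible. Each step adds a member to the family, and by (R2) there are never more members than arcs, so the process stops. At the end all members are half-trees, and by (R2) each half-tree occurs exactly once. We have thus reached $G_T$, which is inseparable by (a).

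(b) If $G$ is inseparable, the process in (c) makes no step, and so $G\cong G_T$. For the uniqueness, recall from Proposition~\ref{bicm} that the maximal independent sets $F_i$ of $G_T$ correspond bijectively to the nodes of $T$. The set $F_i\setminus F_j$ corresponds to the half-trees containing $i$ but not $j$, and there is one of these for each edge on the path from $i$ to $j$. Hence the exchange graph of $G_T$ is $T$, and $G_T$ determines $T$.
\end{proof}

In \cite{HR} the tree in (c) is any relation tree of $J_G$. The edges $\{i,j\}$ of such a tree come from linear relations $xu_i=yu_j$, so it is a spanning tree of the exchange graph. Part (c) therefore includes this more precise form of the statement.

\begin{Example}
Take the graph of \cite[Example 3.1]{HR}, with edge ideal
\[
I_G=(x_1x_2,\,x_1x_3,\,x_2x_3,\,x_2x_4,\,x_3x_4,\,x_4x_5).
\]
Its maximal independent sets are $F_1=\{x_1,x_5\}$, $F_2=\{x_2,x_5\}$, $F_3=\{x_1,x_4\}$ and $F_4=\{x_3,x_5\}$. The path $T$ with consecutive nodes $3,1,2,4$ spans the exchange graph, and the subtrees of $x_1,\ldots,x_5$ are
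\[
\{3,1\},\quad \{2\},\quad \{4\},\quad \{3\},\quad \{1,2,4\}.
\]
Only $\{2\}$ is not a half-tree. Replacing it by $\{3,1,2\}$ and $\{2,4\}$ separates $G$ at $x_2$ and yields $G_T$.
\end{Example}

\end{document}
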